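\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[An anomaly in the quantization of symplectic groupoids]
{An anomaly in the quantization of symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the program of quantizing a Poisson manifold by means of its
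symplectic groupoid, and show that it cannot be carried out in general.
We construct a closed Poisson manifold for which the phase space of the
Poisson sigma model is a Hausdorff symplectic groupoid with exact symplectic
form, prequantizable for every value of $\hbar$, but on which no star product
is realized by Hilbert space operators to second order in $\hbar$.
The obstruction is a sign attached to solutions of the sigma model on the
sphere. On symplectic manifolds this sign can be compensated by changing the
star product. In our example the singular leaves prevent this.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Symplectic groupoids were invented by Karasev \cite{Ka}, Weinstein \cite{W1}
and Zakrzewski \cite{Z} as an intermediate step between a Poisson manifold $M$
and an algebra of operators quantizing it. Two examples show what one hopes for.

If $M$ is the dual of the Lie algebra of a group $G$, the groupoid is $T^*G$,
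whose symplectic form is exact. The Fourier transform turns functions on $M$
into convolution operators on $G$, for every value of $\hbar$. This extends to
duals of integrable Lie algebroids \cite{La}. If $M$ is a compact K\"ahler
manifold, one takes the groupoid $M\times\bar M$. Functions become Toeplitz
operators \cite{BMS}, provided that $\hbar$ obeys an integrality condition.

For general $M$ the program has three steps. The first is to find the
groupoid. Cattaneo and Felder \cite{CF} constructed a canonical candidate $\G$,
the phase space of the Poisson sigma model, and Crainic and Fernandes
\cite{CrF1}, \cite{CrF2} determined when it is smooth. The second step is to
prequantize $\G$. By Weinstein--Xu \cite{WX} and Crainic--Zhu \cite{CZ} this is
possible exactly when certain periods are integral. The third step is to
produce operators, for instance from a polarization as proposed by Hawkins
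\cite{H1}. At the level of formal power series a quantization always exists, by
Kontsevich's theorem \cite{Ko}. The question is whether, once the first two
steps have succeeded, some formal quantization is the asymptotic expansion of
an actual one.

In this paper we show that the answer is no. We construct a closed
$11$-dimensional Poisson manifold $M$ whose phase space $\G$ is a Hausdorff
manifold. All its periods vanish, so that, as for $T^*G$, the symplectic form is
exact and $\G$ is prequantizable for every $\hbar$. Nevertheless there are no
maps $f\mapsto Q_\hbar(f)$ from real functions on $M$ to self-adjoint operators
which asymptotically preserve the norm and whose products are given, up to
$o(\hbar^2)$, by a star product (Theorem~\ref{t-main}). The star product, the
Hilbert spaces and the sequence of values of $\hbar$ are all arbitrary. So the
failure is not that of a particular polarization or of a particular
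construction. The order is the lowest possible: to first order every Poisson
manifold has a strict quantization, by a theorem of Li \cite{Li}.

The proof has two parts. A star product determines a first order deformation
$\alpha+\hbar\beta$ of the Poisson structure $\alpha$. We show that if it is
realized by operators, then the periods of $\alpha$ and $\beta$ over suitable
solutions of the sigma model on the sphere obey an integrality condition,
shifted by the class $w_2(M)$. We then build a Poisson manifold on which no
deformation $\beta$ can produce this shift. It is glued from two pieces, each
the dual of an integrable Lie algebroid, whose singular leaves have transverse
structure $\mathfrak{sl}(2,\R)^*$.

The shift itself is not new. It is the correction by half the first Chern class
in the quantization condition of Karasev and Maslov \cite{KM}. Conditions of
this kind were shown to be necessary by Fedosov \cite{F}, for compact symplectic
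manifolds and representations with a trace formula, and by Hawkins \cite{H2} for
the two-sphere; see also \cite{IKP}. Their relation with the sigma model on the
sphere is discussed in \cite{BCZ}. On a symplectic manifold the shift only
tells us which star product to use. What is new here is that it can rule out
all star products at once, in the manner of the Freed--Witten anomaly
\cite{FW}. We do not decide whether the shifted condition is sufficient for
quantization in general.

The paper is organized as follows. In Sect.~\ref{S-2} we recall the phase space
and its periods. The integrality condition is proved in Sect.~\ref{S-3}. We
describe the two pieces in Sect.~\ref{S-4}. In Sect.~\ref{S-5} we glue them and
study the phase space of the result, and in Sect.~\ref{S-6} we show that it
cannot be quantized.

\section{The Poisson sigma model on the sphere}\label{S-2}

Let $(M,\alpha)$ be a Poisson manifold, $\{f,g\}=\alpha(\di f,\di g)$. The
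Hamiltonian vector field of $H$ is $\xi_H f=\{f,H\}$. We regard $T^*M$ as a Lie
algebroid with anchor $\di H\mapsto\xi_H$ and bracket
$[\di f,\di g]=-\di\{f,g\}$. A \emph{solution} of the sigma model on a surface
$\Sigma$ is a Lie algebroid morphism $(X,\eta):T\Sigma\to T^*M$. Here
$X:\Sigma\to M$ is the base map and $\eta$ is a one-form with values in
$X^*T^*M$. The same object on an interval is a \emph{cotangent path}. The phase
space $\G$ is the groupoid of cotangent paths modulo gauge transformations
\cite{CF}. We write $\G_x$ for the set of classes of paths starting at $x$, and
$\G_{x,x}$ for the group of those that also end at $x$.

\subsection{Periods}
A bivector field $\beta$ can be integrated over a solution on an oriented
surface: in local coordinates $(t,s)$ the integrand is
$\beta(\eta(\partial_t),\eta(\partial_s))\,\di t\,\di s$.

Suppose that $\G$ is smooth. Then there is a tautological morphism
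$T\G_x\to T^*M$, and the solutions through $x$ on a simply connected surface
are those induced by maps to $\G_x$. A bivector field $\beta$ pulls back to a
two-form on $\G_x$. This form is closed if $\beta$ is a \emph{cocycle}, i.e.,
$[\alpha,\beta]=0$, and exact if $\beta=[\alpha,V]$ for a vector field $V$.
A cocycle thus has a period homomorphism
\[
\per_\beta:\pi_2(\G_x)\to\R ,
\]
which depends only on its class in Poisson cohomology. The manifold $\G_x$ is a
principal $\G_{x,x}$-bundle over the symplectic leaf $L$ through $x$. Since
$\pi_2$ of a Lie group vanishes, $\pi_2(\G_x)$ is a subgroup of $\pi_2(L,x)$.
On this subgroup $\per_\alpha$ is, up to sign, the symplectic area. If $\G$ is
Hausdorff and $\per_\alpha=0$ for all $x$, then the symplectic form of $\G$ is
exact and each of its nonzero multiples is prequantizable \cite{CZ}.

\subsection{Smoothness}\label{ss-smooth}
Call $x$ \emph{regular} if $\alpha$ has constant rank near $x$. A sphere in the
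leaf through a regular point has no holonomy, so it can be moved to the nearby
leaves. Its area becomes the germ of a Casimir function at $x$, which we call
its \emph{area function}.

For any $x$, let $\N_x$ be the group of central elements of the isotropy Lie
algebra $\ker\alpha(x)$ which, as constant cotangent paths, represent the unit
of $\G$. We use the following results of \cite{CrF1}, \cite{CrF2}.
\begin{enumerate}
\item[(a)] $\G$ is a smooth, possibly non-Hausdorff, symplectic groupoid if and
only if the norms of the nonzero elements of the groups $\N_x$ are bounded
below by a positive constant, locally uniformly in $x$.
\item[(b)] If $x$ is regular, then $\N_x$ consists of the differentials at $x$
of the area functions, and there is an exact sequence
\begin{equation}\label{e-exact}
1\to\ker\alpha(x)/\N_x\to\G_{x,x}\to\pi_1(L,x)\to1 .
\end{equation}
If $\G$ is smooth, $\pi_2(\G_x)$ consists of the spheres whose area function
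has vanishing differential at $x$.
\end{enumerate}

\section{Quantization by operators}\label{S-3}

\subsection{The integrality condition}
A star product is an associative product
$f\star g=fg+\hbar B_1(f,g)+\hbar^2B_2(f,g)+\cdots$ with bidifferential
coefficients such that $B_1(f,g)-B_1(g,f)=i\{f,g\}$. From now on $\hbar$ runs
through an arbitrary sequence of positive numbers tending to zero, and error
terms refer to the norm of operators or vectors.

\begin{Def}\label{d-quant}
A \emph{quantization of order two} of $(M,\alpha)$ is a family of continuous
linear maps $Q=Q_\hbar$ from $C_c^\infty(M,\mathbb C)$ to the bounded operators
on Hilbert spaces $\mathcal H_\hbar$, such that for some star product and all
$f,g$,
\begin{enumerate}
\item[(i)] $Q(\bar f)=Q(f)^*$;
\item[(ii)] $\|Q(f)\|\to\sup|f|$;
\item[(iii)] $Q(f)Q(g)=Q\bigl(fg+\hbar B_1(f,g)+\hbar^2B_2(f,g)\bigr)+o(\hbar^2)$.
\end{enumerate}
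\end{Def}

Equivalently, $Q_\hbar$ may take values in arbitrary $C^*$-algebras. No trace,
irreducibility or continuity in $\hbar$ is required. By the Banach--Steinhaus
theorem, (ii) and (iii) hold uniformly on compact sets of test functions. We
use this without further mention.

The three conditions imply $\overline{B_j(f,g)}=B_j(\bar g,\bar f)$ for
$j=1,2$. The symmetric part of $B_1$ is thus a real symmetric Hochschild
cocycle, hence the coboundary of a real differential operator (see \cite{GR}).
Replacing $Q$ by $Q\circ(1+\hbar D)$ for a suitable real $D$, and $\star$ by an
equivalent product, we may and do assume that $B_1(f,g)=\frac i2\{f,g\}$. Then
the Leibniz rule for the $\star$-commutator shows that
\[
B_2(f,g)-B_2(g,f)=i\,\beta(\di f,\di g)
\]
for a real bivector field $\beta$, and the Jacobi identity shows that $\beta$
is a cocycle. We have
\begin{equation}\label{e-comm}
\frac1{i\hbar}[Q(f),Q(g)]
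=Q\bigl(\{f,g\}+\hbar\,\beta(\di f,\di g)\bigr)+o(\hbar).
\end{equation}

\begin{theorem}\label{t-int}
Suppose that $\G$ is smooth and that $M$ has a quantization of order two, with
cocycle $\beta$. Let $x$ be a regular point and let $S\in\pi_2(\G_x)$ be a
sphere with constant area function. Then
\[
\lim_{\hbar\to0}\ \exp i\Bigl(\per_\beta(S)-\frac1\hbar\per_\alpha(S)\Bigr)
=(-1)^{w_2(S)},
\]
where $w_2(S)$ is the value of $w_2(TM)$ on the image of $S$ in $M$.
\end{theorem}

The idea is to sweep out $S$ by a two-parameter family of Hamiltonian flows.
This gives a loop of Hamiltonian diffeomorphisms which near $x$ is generated by
a harmonic oscillator. We compute the corresponding loop of unitary operators
on a ground state. The classical part of the phase is an action integral of the
kind introduced in \cite{W2}.

\subsection{Propagators}
Let $H_t$ and $g_t$ be smooth families of functions with supports in a fixed
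compact set, with $H_t$ real and $t$ in a compact interval. They may depend
smoothly on further parameters in a compact set. Let $\Phi_t$ be the flow of
$H_t$, and let $U(t)$ be the unitary solution of
$i\hbar\,\partial_tU=Q(H_t)U$, $U(0)=1$.

\begin{lemma}\label{l-prop}
Let $k\in C_c^\infty(M)$, and let the operators $\hat K(t)$ solve
\[
\partial_t\hat K=Q(g_t)+\frac1{i\hbar}[Q(H_t),\hat K],\qquad \hat K(0)=Q(k).
\]
Define functions $K_0,K_1$ by $K_0(0)=k$, $K_1(0)=0$ and
\begin{equation}\label{e-K}
\partial_tK_0=g+\{H,K_0\},\qquad
\partial_tK_1=\beta(\di H,\di K_0)+\{H,K_1\}.
\end{equation}
Then $\hat K=Q(K_0+\hbar K_1)+o(\hbar)$ and $\hat K=Q(K_0)+O(\hbar|t|)$.
\end{lemma}

\begin{proof}
By \eqref{e-comm}, the operator $U^*(\hat K-Q(K_0+\hbar K_1))U$ has derivative
$o(\hbar)$, and $U^*(\hat K-Q(K_0))U$ has derivative $O(\hbar)$. Both vanish at
$t=0$.
\end{proof}

We need two cases. For $g=0$ we have $\hat K=UQ(k)U^*$ and
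$K_0=k\circ\Phi_t^{-1}$; this is Egorov's theorem. If $H$ depends on a parameter
$s$, and $g=\partial_sH$, $k=0$, then $\hat K=i\hbar\,(\partial_sU)U^*$ and
$K_0$ is a Hamiltonian of the vector field $\partial_s\Phi\circ\Phi^{-1}$.

\subsection{Ground states}
Suppose that unit vectors $\psi=\psi_\hbar$ obey $Q(\chi)\psi=\psi+o(\hbar)$.
Then by (iii), up to $o(\hbar)$, the vector $Q(f)\psi$ depends only on the germ
of $f$ along $\supp\chi$, and it equals $\psi$ if this germ is $1$.

\begin{lemma}\label{l-ground}
Let $q,p\in C_c^\infty(M,\R)$ vanish at $x$ and obey $\{q,p\}=1$ on a
neighborhood $V$ of $x$. Let $h=\frac12(q^2+p^2)$, and let
$\chi\in C_c^\infty(V)$ equal $1$ near $x$. For every $\epsilon>0$ there are unit
vectors $\psi$ such that
\[
Q(\chi)\psi=\psi+o(\hbar),\qquad
\bigl\|Q(h)\psi-\tfrac\hbar2\psi\bigr\|\le\epsilon\hbar+o(\hbar).
\]
\end{lemma}

\begin{proof}
We adapt the Gaussian average in von Neumann's proof of the uniqueness of the
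Schr\"odinger representation. Choose $\chi_0,\chi_1:M\to[0,1]$, supported very
close to $x$, with $\chi_0(x)=1$ and $\chi_1=1$ near $\supp\chi_0$. By (ii)
there are unit vectors $\phi=Q(\chi_0)\phi_0$ with $\phi_0$ bounded. For
$v\in\R^2$ put $\langle v\rangle=1+|v|$ and
\[
\hat q=\hbar^{-1/2}Q(q),\qquad \hat p=\hbar^{-1/2}Q(p),\qquad
W(v)=e^{iv_1\hat q}e^{iv_2\hat p}.
\]
The two factors of $W(v)$ are propagators for times $-\sqrt\hbar\,v_1$ and
$-\sqrt\hbar\,v_2$. If $\sqrt\hbar\,|v|$ is below a small constant,
Lemma~\ref{l-prop} gives
$W(v)^*Q(\chi_1)W(v)=Q(\chi_v)+O(\hbar^{3/2}|v|)$, where $\chi_v=1$ near
$\supp\chi_0$. Also $Q(\chi_v)\phi=\phi+O(\hbar^2)$. Hence
\begin{equation}\label{e-loc}
(1-Q(\chi_1))W(v)\phi=O(\hbar^{3/2}\langle v\rangle^3).
\end{equation}
For the remaining $v$ this estimate is trivial. It follows from \eqref{e-comm}
and \eqref{e-loc} that
$[\hat q,\hat p]W(v)\phi=iW(v)\phi+O(\hbar\langle v\rangle^3)$. Using
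\[
[e^{iv_1\hat q},\hat p]
=\int_0^{v_1}e^{i\tau\hat q}\,i[\hat q,\hat p]\,e^{i(v_1-\tau)\hat q}\,\di\tau
\]
we obtain
\[
\partial_1W\phi=i\hat q\,W\phi,\qquad
\partial_2W\phi=i(\hat p-v_1)W\phi+O(\hbar\langle v\rangle^4).
\]
Let $F(v)=\exp(-|v|^2/4+iv_1v_2/2)\,W(v)\phi$. Its norm in
$L^2(\R^2,\mathcal H_\hbar)$ is a positive constant, and in this space
\[
(\partial_1+i\partial_2)F=i(\hat q+i\hat p)F+O(\hbar),\qquad
(1-Q(\chi_1))F=O(\hbar^{3/2}).
\]
Let $\hat F(w)$ be the Fourier transform of $F$. By Plancherel's theorem the
integral of
\[
\hbar^{-2}\|(\hat q+i\hat p-w_1-iw_2)\hat F(w)\|^2
+\hbar^{-3}\|(1-Q(\chi_1))\hat F(w)\|^2
\]
is at most a constant times that of $\|\hat F(w)\|^2$. The same inequality then
holds between the integrands at some $w$ with $\hat F(w)\ne0$. Normalizing, we
get unit vectors $\psi'$ and numbers
$\zeta=\zeta_1+i\zeta_2=\sqrt\hbar\,(w_1+iw_2)$ with
\begin{equation}\label{e-coh}
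Q(q+ip)\psi'=\zeta\psi'+O(\hbar^{3/2}),\qquad
Q(\chi_1)\psi'=\psi'+O(\hbar^{3/2}).
\end{equation}
By (ii), $|\zeta|\le\delta+o(1)$, where $\delta$ is the maximum of $|q+ip|$ on
$\supp\chi_1$. Apply $Q(q-ip)-\bar\zeta$ to the first equation of
\eqref{e-coh}. Since $Q(q-ip)Q(q+ip)=Q(2h-\hbar\{q,p\})+O(\hbar^2)$, we get
\[
Q(h_\zeta)\psi'=\tfrac\hbar2\psi'+o(\hbar),\qquad
h_\zeta=h-\zeta_1q-\zeta_2p+\tfrac12|\zeta|^2\chi .
\]

It remains to move the center of the oscillator back to the origin. Let $\Phi$
and $U$ be the flow and the propagator of $\zeta_2q-\zeta_1p$ at time one. If
$\supp\chi_1$ is small enough, then $h\circ\Phi=h_\zeta$ and $\chi\circ\Phi=1$
near $\supp\chi_1$. By Lemma~\ref{l-prop},
$U^*Q(f)U=Q(f\circ\Phi+\hbar f^1)+o(\hbar)$, where by \eqref{e-K} the function
$\chi^1$ vanishes near $\supp\chi_1$ and $\sup|h^1|\le\mathrm{const}\,|\zeta|$.
The constant does not depend on $\delta$. So $\psi=U\psi'$ has the required
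properties if $\delta$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{t-int}}
We may assume that the leaf through $x$ has dimension $2n>0$. Choose Darboux
coordinates $(q_i,p_i,y)$ centered at $x$, where $y$ denotes the Casimir
coordinates. Let $T$ be the transversal $q_i=p_i=0$, and let
$h=\frac12(q_1^2+p_1^2)$, with $q_1,p_1$ cut off away from $x$.

Represent $S$ and its displacements by a map $X(s,t,y)$, with
$(s,t)\in[0,1]^2$ and $y\in T$ small, which takes values in the leaf of $y$ and
equals $y$ near the boundary of the square. Choose a symplectic frame for the
tangent spaces to the leaves along $X$ which is the coordinate frame near the
sides $t=0$, $s=0$ and $s=1$. On the fourth side it defines a loop in
$Sp(2n,\R)$. After a homotopy we may assume that near this side it is the flow
of $h$ at time $2\pi m\,\vartheta(s)$. Here $m\in\Z$, and $\vartheta$ equals $0$
near $s=0$ and $1$ near $s=1$. Up to sign, $m$ is the first Chern number of the
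leaf on $S$. The normal bundle of the leaf is flat, hence trivial on $S$, so
$m\equiv w_2(S)\bmod 2$.

Take the exponential map of a leafwise metric which is Euclidean near $x$, and
correct it by Moser's method, with $(s,t,y)$ as parameters. This turns the
frames into a smooth family of open Poisson embeddings $\Psi_{s,t}$ of a product
of balls around $x$, with $\Psi_{s,t}(0,0,y)=X(s,t,y)$. Near three sides of the
square $\Psi_{s,t}$ is the inclusion, and near the fourth it is the above
rotation. The vector field $\partial_t\Psi\circ\Psi^{-1}$ is tangent to the
leaves and symplectic on them, so it has a Hamiltonian vanishing on $\Psi(T)$.
Cutting off, we get compactly supported functions $H(s,t)$, zero for $s=0,1$,
whose flow in $t$ agrees with $\Psi_{s,t}$ near $x$.

Let $K_0,K_1$ be given by \eqref{e-K} with $g=\partial_sH$, $k=0$. Since
$K_0(s,1)$ generates the rotation, we have near $x$
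\begin{equation}\label{e-osc}
K_0(s,1)=2\pi m\,\vartheta'(s)\,h+\kappa(s,y)
\end{equation}
for some function $\kappa$. Now $\partial_t[K_0(X)]=(\partial_sH)(X)$ and
$\partial_s[H(X)]=(\partial_sH+\{H,K_0\})(X)$. Therefore
\begin{equation}\label{e-area}
\int_0^1\kappa(s,y)\,\di s=-\iint\{H,K_0\}\bigl(X(s,t,y)\bigr)\,\di t\,\di s .
\end{equation}
Up to sign this is the area function, so it is independent of $y$. The function
$\int_0^s(\kappa(s',0)-\kappa(s',y))\,\di s'$ thus vanishes for $s=0,1$. We
transport it by $\Psi_{s,t}$, cut it off and add it to $H(s,t)$. This does not
change the flow near $x$, and it makes $\kappa=\kappa(s)$ independent of $y$.

The first equation \eqref{e-K} says that $X(s,t,0)$ together with
$\eta=\di H\,\di t+\di K_0\,\di s$ is a solution on the square. The form $\eta$
vanishes along the boundary, by \eqref{e-osc} on the side $t=1$. So this
solution defines an element of $\pi_2(\G_x)$, which is $S$. From
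\eqref{e-area} and the second equation \eqref{e-K} we get
\begin{equation}\label{e-per}
\int_0^1\kappa(s)\,\di s=-\per_\alpha(S),\qquad
\int_0^1K_1(s,1)(x)\,\di s=\per_\beta(S).
\end{equation}

Let $U_s$ be the propagator of $H(s,\cdot)$ at time one. Then $U_0=U_1=1$, and
by Lemma~\ref{l-prop}
\[
i\hbar\,\partial_sU_s=\hat K_sU_s,\qquad
\hat K_s=Q\bigl(K_0(s,1)+\hbar K_1(s,1)\bigr)+o(\hbar).
\]
Given $\epsilon>0$, choose $V$ so small that on $V$ equation \eqref{e-osc} holds
and each $K_1(s,1)$ varies by less than $\epsilon$. Let $\psi$ be as in
Lemma~\ref{l-ground}, with $0\le\chi\le1$. Then
\begin{gather*}
\|\hat K_s\psi-\mu(s)\psi\|\le A\epsilon\hbar+o(\hbar),\\
\mu(s)=\kappa(s)+\pi m\hbar\,\vartheta'(s)+\hbar K_1(s,1)(x),
\end{gather*}
with $A$ independent of $\epsilon$. Hence the derivative of
$\exp(-\frac i\hbar\int_0^s\mu)\,U_s^*\psi$ has norm at most $A\epsilon+o(1)$.
Comparing $s=0$ with $s=1$ gives
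\[
\Bigl|\exp\Bigl(-\frac i\hbar\int_0^1\mu\,\di s\Bigr)-1\Bigr|\le A\epsilon+o(1).
\]
Since $\epsilon$ is arbitrary, the theorem follows from \eqref{e-per}. \qed

\section{The basic example}\label{S-4}

\subsection{Definition}
Let $\Gamma=SO(2,1)$, a group with two components, and let
$\g\simeq\mathfrak{sl}(2,\R)$ be its Lie algebra. On $\g^*$ we use coordinates
$z,u,v$ with
\[
\{z,u\}=v,\qquad\{z,v\}=-u,\qquad\{u,v\}=-z .
\]
The function $C=z^2-u^2-v^2$ is a Casimir. The maximal compact subgroup $O(2)$
is generated by the rotations in $(u,v)$ and the reflection
$(z,u,v)\mapsto(-z,u,-v)$. The $\Gamma$-orbits are the origin and the level sets
of $C$ in $\g^*\setminus\{0\}$. The stabilizer of a nonzero point is $SO(2)$,
$\R$ or $\R\times\Z/2$, according as $C>0$, $C=0$ or $C<0$.

For $e=1,2$ let
\[
P=(S^3/\Z_e)\times S^2,\qquad S^3\subset\mathbb C^2 .
\]
The group $O(2)$ acts freely on $P$. The subgroup $SO(2)=S^1/\Z_e$ acts by
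scalar multiplication on the first factor. The reflection acts by complex
conjugation on the first factor and by the antipodal map on the second. The
quotient is $B=(\CP^1\times S^2)/\Z_2$. Since the involution reverses the
orientation of both spheres,
\begin{equation}\label{e-H2}
H^2(B,\R)=0 .
\end{equation}
Let $\hat P=P\times_{O(2)}\Gamma$, which contains $P$ as a deformation retract,
and put
\[
N_e=T^*\hat P/\Gamma .
\]
This is a vector bundle of rank $7$ over $B$, the dual of the Atiyah algebroid
of $\hat P$. A section of $P$ over an open set $U\subset B$ identifies
$N_e|_U$ with the product of Poisson manifolds $T^*U\times\g^*$. The function
\[
c=e^2\,C
\]
is a global Casimir on $N_e$. The Euler vector field $E$ obeys
$L_E\alpha=-\alpha$ and $Ec=2c$. The phase space of $N_e$ is the cotangent bundle
of the source-simply connected groupoid of the Atiyah algebroid. That groupoid
is transitive, so the phase space is a Hausdorff manifold.

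\subsection{Leaves}\label{ss-leaves}
Let $\varpi:T^*\hat P\to N_e$ be the projection and $J:T^*\hat P\to\g^*$ the
moment map. The fibers of $J$ are affine bundles over $\hat P$, and the leaves
of $N_e$ are the quotients $J^{-1}(\nu)/\Gamma_\nu$. Thus there is one singular
leaf, corresponding to $\nu=0$, and one regular leaf $L^e_c$ for each $c\in\R$.
We have homotopy equivalences
\begin{equation}\label{e-type}
L^e_c\simeq\CP^1\times S^2\quad(c>0),\qquad L^e_0\simeq P .
\end{equation}

The symplectic form of a leaf becomes exact on $J^{-1}(\nu)$. So a sphere which
lifts to $J^{-1}(\nu)$ has area function zero. For $c\le0$ all spheres lift.
For $c>0$ we need one more generator of $\pi_2$.

Choose $p_0\in P$ and a disc $\sigma:D^2\to P$ which covers
$\CP^1\times\{\mathrm{pt}\}$ with degree $\pm1$ and whose boundary runs $e$
times, at constant speed, around the $SO(2)$-orbit of $p_0$. Let $\theta$ be a
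connection form on $P$. It is a real one-form which changes sign under the
reflection. At points of $P$ we extend it to a covector on $\hat P$ vanishing on
the generators of $\Gamma$ corresponding to $u$ and $v$. Then
\[
\sigma_\lambda=(\lambda\theta)\circ\sigma:\ D^2\to J^{-1}(\lambda,0,0)
\]
depends smoothly on $\lambda\in\R$. For $\lambda>0$ its projection is a sphere
$\Sigma^e$ in the leaf $c=e^2\lambda^2$. By Stokes' theorem its area is
$\pm2\pi e\lambda=\pm2\pi\sqrt c$. So at regular points
\begin{equation}\label{e-mon}
\N_x=\begin{cases}2\pi\Z\,\di\sqrt c,& c(x)>0,\\ 0,& c(x)\le0.\end{cases}
\end{equation}

The bundle $TN_e$ is the pull-back of
$TB\oplus T^*B\oplus(P\times_{O(2)}\g^*)$. Over $\CP^1$ the last summand is the
sum of a trivial line and a plane bundle of degree $\pm e$. Therefore
\begin{equation}\label{e-w2}
w_2(\Sigma^e)\equiv e \pmod 2 .
\end{equation}
Thus $\Sigma^1$ and $\Sigma^2$ have the same area function but different values
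of $w_2$.

\subsection{Integrals of cocycles}
Let $c(x)>0$. By a \emph{cap} at $x$ we mean a piecewise smooth solution on the
disc whose boundary is the constant path $2\pi\,\di\sqrt c$ at $x$. A cap can be
transported along a cotangent path $\eta$ starting at $x$. To do so, attach the
solution $\eta+2\pi\,\di\sqrt c\;\di\tau$ on the cylinder
$[0,1]\times\R/\Z$, where $\tau$ is the coordinate on $\R/\Z$. This is a
solution because $\sqrt c$ is a Casimir. The integral of a bivector field
$\beta$ then changes by
\begin{equation}\label{e-tube}
\pm\frac\pi{\sqrt c}\int_0^1\beta(\eta,\di c).
\end{equation}

Trivialize $N_e$ by a local section of $P$ through $p_0$ which is horizontal at
$p_0$. In the fiber over the image of $p_0$, consider the plane on which $v$ and
the $T^*U$-component vanish. It has coordinates $w_\pm=z\pm u$, and
$C=w_+w_-$ on it. Let $o_e$ be its origin, and let $x_e(c)$ be the point
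$w_+=1$, $w_-=c/e^2$. The isotropy Lie algebra at $o_e$ is $\g$, spanned by
$\di z,\di u,\di v$.

The following lemma is the source of the anomaly. The point is that the
expansion has no constant term.

\begin{lemma}\label{l-rigid}
Let $\beta$ be a cocycle on $N_e$ whose restriction to the isotropy Lie algebra
at $o_e$ is zero. For small $a>0$ there are caps at $x_e(a^2)$, depending
smoothly on $a$ and covering spheres homotopic to $\Sigma^e$, over which the
integral of $\beta$ is
\[
\frac{g_e}a+o(1)\qquad(a\to0),
\]
for some constant $g_e$.
\end{lemma}

\begin{proof}
The Hamiltonian vector fields of the functions $f\circ\varpi$ identify the
tangent bundle of each fiber of $J$ with $\varpi^*T^*N_e$. So a map from a
surface to a fiber of $J$ defines a solution, and $\beta$ defines a smooth
$\Gamma$-invariant family of closed two-forms on the fibers, including
$J^{-1}(0)$. On $J^{-1}(\lambda,0,0)$, $\lambda>0$, the action of $SO(2)$ is the
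flow of $\sqrt C\circ\varpi$. So, for the right orientation of $\sigma$, the disc
$\sigma_\lambda$ is a cap at the point $w_+=w_-=\lambda$. Let $I(\lambda)$ be
the integral of $\beta$ over $\sigma_\lambda$. It is a smooth function of
$\lambda\in\R$.

We claim that $I(0)=0$. Let $b$ be the closed invariant two-form induced by
$\beta$ on the zero section $\hat P\subset J^{-1}(0)$. Let $Z,U,V$ be the
generators of $\Gamma$ corresponding to $z,u,v$. Since $[U,V]=\pm Z$, Cartan's
formula gives $\iota_Zb=\di f$ with $f=\pm b(U,V)$. The function $f$ is invariant
under $SO(2)$ and, like $\theta$, changes sign under the reflection. Hence the
closed form $b+\di(f\theta)$ on $P$ is $O(2)$-invariant and horizontal. By
\eqref{e-H2} it is the differential of a one-form pulled back from $B$. The
boundary of $\sigma$ lies over a single point of $B$, so
\[
I(0)=-\int_{\partial\sigma}f\theta=\pm2\pi e\,f(p_0).
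\]
The vectors $U,V$ at $p_0$ correspond to elements of the isotropy algebra at
$o_e$. Thus $f(p_0)=0$ by hypothesis, and $I(\lambda)=O(\lambda)$.

Now transport the cap along the hyperbola $w_+w_-=\lambda^2$ from $w_+=\lambda$
to $w_+=1$. Since $\{w_\pm,v\}=\mp w_\pm$, we can use the cotangent path
$\eta=-\di v\,\di w_+/w_+$. Let $F(w_+,w_-)$ be the restriction of
$\beta(\di v,\di c)$ to the plane. We have
$\di c=2e^2(z\,\di z-u\,\di u-v\,\di v)$, so by hypothesis $F$ vanishes to second
order at the origin. Hence $F(w,0)=O(w^2)$, and
$F(w,\lambda^2/w)-F(w,0)=O(\lambda^2)$ uniformly for $\lambda\le w\le1$. It
follows that
\[
\int_\lambda^1F(w,\lambda^2/w)\,\frac{\di w}w
=\int_0^1F(w,0)\,\frac{\di w}w+O(\lambda^2|\log\lambda|).
\]
By \eqref{e-tube}, with $a=e\lambda$, the integral over the transported cap is
$g_e/a+O(a|\log a|)$.
\end{proof}

\section{A closed Poisson manifold with Hausdorff phase space}\label{S-5}

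\subsection{Attaching a handle}
We join $N_1$ and $N_2$ by a Weinstein handle of index one \cite{W3}, with $c$ as
an additional coordinate. The model is $\R^{10}\times\R$, with Darboux
coordinates $(q_i,p_i)_{1\le i\le5}$, Casimir coordinate $c$, and
\[
E=-q_1\partial_{q_1}+2p_1\partial_{p_1}
+\tfrac12\sum_{i\ge2}(q_i\partial_{q_i}+p_i\partial_{p_i})+2c\,\partial_c .
\]

On the part $w_+>0$ of $\g^*$, the functions $v/w_+$, $w_+$, $c$ are Darboux
coordinates. So near $x_e(0)$ the triple $(N_e,\alpha,E)$ is the product of
$(\R,0,2c\,\partial_c)$ and a symplectic manifold of dimension $10$ with a
nonvanishing Liouville vector field. The same holds for the model near the two
points $q_1=\pm1$ of the $q_1$-axis. All such symplectic germs are
symplectizations of germs of contact forms, so they are isomorphic by Darboux's
theorem. We use this to identify neighborhoods of these two points with
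neighborhoods of $x_1(0)\in N_1$ and $x_2(0)\in N_2$, preserving $\alpha$, $E$
and $c$.

Choose disc bundles $D_e\subset N_e$ with $x_e(0)\in\partial D_e$. Let $y$ denote
the ten coordinates of the model other than $q_1$. The boundaries $\partial D_e$
are transverse to $E$. So in the model they are graphs $q_1=\pm\varphi_\pm(y)$,
and the $D_e$ lie on the side where $|q_1|$ is larger. Attach to $D_1\sqcup D_2$
the handle
\[
|y|\le\epsilon,\qquad-\varphi_-(y)\le q_1\le\varphi_+(y),
\]
for small $\epsilon$. The field $E$ points outward along all the faces of the
resulting boundary. After rounding the corners we get a compact Poisson
manifold $D$ with $E$ pointing outward along $Y=\partial D$. Let
$M_0=D\cup(Y\times[0,\infty))$, where $E=\partial_s$ in the coordinate $s$ on
$[0,\infty)$, and extend $\alpha$ and $c$ by $L_E\alpha=-\alpha$ and $Ec=2c$.

The points of $M_0$ whose backward $E$-trajectory converges to the zero section
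of $D_e$ form an open subset isomorphic to $N_e$. The other points form the
unstable manifold $W$ of the center of the handle. It is a closed hypersurface
transverse to the leaves, and the flow identifies it with the hyperplane $q_1=0$
of the model. Thus
\[
M_0=N_1\sqcup W\sqcup N_2 .
\]
The singular leaves of $M_0$ are those of $N_1$ and $N_2$. For each $c\in\R$
there is one regular leaf $L_c$, which $W$ cuts along a copy of $\R^9$ into
$L_c^1$ and $L_c^2$. Hence
\begin{equation}\label{e-wedge}
L_c\simeq L_c^1\vee L_c^2 .
\end{equation}
In particular $\pi_2(L_c)$ is generated, as a module over $\pi_1(L_c)$, by
$\pi_2(L_c^1)$ and $\pi_2(L_c^2)$. The action of $\pi_1$ does not change the area
functions, which are functions of the global Casimir $c$. Therefore
\eqref{e-mon} holds at all regular points of $M_0$.

\subsection{Doubling}
We close up $M_0$ by a doubling similar to the constructions of \cite{Lan},
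\cite{CM}. In the coordinate $\rho=e^{-s}$ on the end of $M_0$ we have
\begin{equation}\label{e-end}
\alpha=\rho\,\Lambda+\rho^2\,\partial_\rho\wedge R,\qquad E=-\rho\,\partial_\rho,
\end{equation}
for a bivector field $\Lambda$ and a vector field $R$ on $Y$. These formulae make
sense for all real $\rho$. The map $\rho\mapsto-\rho$ preserves $E$ and changes
the sign of $\alpha$. Let $\bar M_0$ be $M_0$ with the opposite Poisson
structure. Then
\[
M=M_0\cup\{\rho=0\}\cup\bar M_0
\]
is a closed connected Poisson manifold of dimension $11$, with a global vector
field $E$ such that $L_E\alpha=-\alpha$.

\begin{Prop}\label{p-G}
The phase space $\G$ of $M$ is a Hausdorff symplectic groupoid, and
$\per_\alpha=0$ at every point.
\end{Prop}

\subsection{Proof of Proposition~\ref{p-G}}
We first check condition (a) of \ref{ss-smooth}. At points of $N_e$ the groups
$\N_x$ are the same for $M$ as for $N_e$. At regular points this is
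\eqref{e-mon}, and at singular points it holds because the leaf is the same.
Since $N_e$ has a smooth phase space, (a) holds on $N_e$. Near $W$ it follows
from \eqref{e-mon}, because $\di c\ne0$. On the end we have
$c=\rho^{-2}c_1$, with $c_1$ a function on $Y$, and
\[
\di\sqrt c=\rho^{-1}\di\sqrt{c_1}-\rho^{-2}\sqrt{c_1}\,\di\rho .
\]
In a product metric, the norm of this covector for $0<\rho\le1$ is at least its
norm for $\rho=1$, and the latter is bounded below because $Y$ is compact. At
$\rho=0$ the leaves are points and $\N_x=0$. The same arguments apply to
$\bar M_0$. So $\G$ is smooth. The periods of $\alpha$ vanish because
$\alpha=-L_E\alpha$ is a coboundary.

A Lie groupoid is Hausdorff if its units form a closed subset. So let
$g\in\G_{x,x}$ be a limit of units at points $x_j\to x$. We must show that $g$ is
a unit. Conjugating by a local bisection, we may move $x$ within its leaf.

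Suppose first that $x\in M_0$; the case of $\bar M_0$ is the same. The inclusion
of $N_e$ induces a morphism $\iota_e$ from the phase space of $N_e$ to $\G$,
which is a local diffeomorphism. Only units are mapped to units. Over the
singular leaf this is clear. Over a regular leaf it follows from
\eqref{e-exact}, because the groups $\N_x$ agree and $\pi_1(L^e_c)$ injects into
$\pi_1(L_c)$. If $g=\iota_e(g')$, then $g'$ is also a limit of units, and so is a
unit, since the phase space of $N_e$ is Hausdorff.

It thus suffices to show that $g$ is in the image of $\iota_1$ or $\iota_2$.
This is clear if $x$ is singular. If $x$ is regular we may assume $x\in L_c^2$,
and by \eqref{e-exact} we have to show that the image of $g$ in $\pi_1(L_c)$ lies
in $\pi_1(L^2_c)$. For $c\ge0$ these two groups coincide, since $L^1_c$ is simply
connected by \eqref{e-type}. For $c<0$, the image of $g$ in the fundamental
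groupoid of the open set $\{c<0\}$ is a limit of units, hence a unit. The flow of
$E$ identifies this open set with $L_c\times\R$. So the image of $g$ in
$\pi_1(L_c)$ is trivial.

Suppose now that $\rho(x)=0$. By \eqref{e-end} the isotropy algebra $T_x^*M$ is
nilpotent, and $\G_x$ is its simply connected Lie group. Take coordinates
$(y,\rho)$ centered at $x$, and for $k\in\R^{11}$ let $f_k$ be the corresponding
linear function. Let $\Exp(x',k)\in\G$ be the class of the cotangent path
$\di f_k$ along the trajectory of $\xi_{f_k}$ from $x'$, for time one. It is
defined near $\{x\}\times\R^{11}$. Since $\Exp(x,\cdot)$ is the exponential map
of $\G_x$, a diffeomorphism, we have $g=\Exp(x,k)$ for some $k$, and $\Exp$ is a
local diffeomorphism at $(x,k)$. So for large $j$ the unit at $x_j$ is
$\Exp(x_j,k_j)$, with $k_j\to k$. We show that $k_j=0$ for large $j$.

If $\rho_j=\rho(x_j)$ is zero this is clear. By symmetry let $\rho_j>0$. The map
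$(y,\rho)\mapsto(y,\rho/\rho_j)$ sends $\alpha$ to $\rho_j\alpha$. Combined with
multiplication of covectors by $\rho_j$, it is a Lie algebroid isomorphism, and
it extends to all of $M_0$ by the flow of $E$. It takes our path to the one
generated by
\[
\tilde f_j(y,\rho)=\rho_j\,f_{k_j}(y,\rho_j\rho),
\]
starting at $(y(x_j),1)$. This path is therefore trivial too. In other words,
the invariant vector field on $\G$ defined by $\di\tilde f_j$ has an orbit of
period one through the unit at that point. Now $\tilde f_j\to0$ with all
derivatives near $(0,1)$. So these vector fields tend to zero in $C^1$, in a
fixed chart of $\G$ around the unit at $(0,1)$.

A vector field on Euclidean space with Lipschitz constant $\ell<1$ has no
nonconstant orbit $\gamma$ of period one: $\gamma'$ has mean zero, so
$\max|\gamma'|\le\ell\max|\gamma'|$. Hence $\di\tilde f_j$ vanishes at the
starting point, and $k_j=0$. Thus $k=0$ and $g$ is a unit. \qed

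\section{The anomaly}\label{S-6}

\begin{theorem}\label{t-main}
The closed Poisson manifold $M$ has the following properties.
\begin{enumerate}
\item[(i)] Its phase space is a Hausdorff symplectic groupoid with exact
symplectic form, prequantizable for every value of $\hbar$.
\item[(ii)] It has no quantization of order two, for any star product and any
sequence of values of $\hbar$ tending to zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{p-G} and the results of \cite{CZ}
recalled in Sect.~\ref{S-2}.

Suppose that $M$ has a quantization of order two, with cocycle $\beta$. The
restriction of $\beta$ to the isotropy algebra $\g$ at $o_e$ is a Lie algebra
cocycle. The restriction of $[\alpha,V]$ is, up to sign, the coboundary of the
linear form on $\g$ defined by $V(o_e)$. Since $H^2(\g,\R)=0$, we can add a
coboundary to $\beta$ so that its restrictions at $o_1$ and $o_2$ both vanish.
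This does not change $\per_\beta$, and now Lemma~\ref{l-rigid} applies to both
$N_1$ and $N_2$.

The points $x_1(0)$ and $x_2(0)$ lie in the connected leaf $L_0$, along which $c$
is a submersion. So for $c$ near $0$ there are cotangent paths $\eta_c$ from
$x_1(c)$ to $x_2(c)$ which depend smoothly on $c$. Transport the cap at
$x_1(a^2)$ along $\eta_{a^2}$. By \eqref{e-tube} the integral of $\beta$ changes
by $1/a$ times a smooth function of $a^2$. The new cap has the same boundary as
the cap at $x_2(a^2)$. Gluing them with opposite orientations we obtain a
solution on the sphere, that is, an element
\[
S_a=\Sigma^1-\Sigma^2\in\pi_2(\G_{x_2(a^2)}).
\]
The number $\per_\beta(S_a)$ depends continuously on $a$, and by
Lemma~\ref{l-rigid}
\begin{equation}\label{e-final}
\per_\beta(S_a)=\frac ga+o(1)\qquad(a\to0)
\end{equation}
for some constant $g$.

All the spheres $S_a$ have area zero, since $\per_\alpha=0$. They are
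displacements of each other, so their area functions vanish identically. By
\eqref{e-w2}, $w_2(S_a)=1$. Theorem~\ref{t-int} therefore gives
\[
\exp\bigl(i\per_\beta(S_a)\bigr)=-1
\]
for all small $a>0$. By continuity $\per_\beta(S_a)$ is a fixed odd multiple of
$\pi$. But by \eqref{e-final} it is either unbounded or tends to zero as
$a\to0$. This contradiction proves (ii).
\end{proof}

\begin{Rem}
The product of $M$ and a torus with the zero Poisson structure has the same
properties. Indeed a cocycle on the product restricts to a cocycle of the
subalgebroid $T^*M$ over $M\times\{\mathrm{pt}\}$, and the same spheres can be
used. So there are examples in every dimension at least $11$. We have not tried
to find the smallest one.
\end{Rem}

\begin{Rem}
Singular leaves are essential. A closed two-form $F$ defines the cocycle
$\beta_F(\di f,\di g)=F(\xi_f,\xi_g)$, with $\per_{\beta_F}(S)=\int_SF$. It is the
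first order term of a formal gauge transformation of $\alpha$, so by \cite{Ko} it
is the cocycle of a star product. If $w_2(M)$ is the reduction of an integral
class, we can let $F/\pi$ represent this class, and then $\beta_F$ cancels the
sign in Theorem~\ref{t-int}. If the Poisson structure is regular, the first
Chern class of the tangent bundle to the leaves does the same job. So the
obstruction found here can occur only for nonregular Poisson structures on
manifolds which are not $\mathrm{spin}^c$.
\end{Rem}

\begin{Rem}
The following picture, which is not used in the proof, explains the example.
The elliptic orbit $C=\lambda^2$ corresponds to the discrete series
representation of lowest weight $\lambda+\frac12$. The topology of $N_e$ forces
$e$ times this weight to be an integer. Hence $\sqrt c/\hbar$ should take values
in $\Z+\frac12$ on $N_1$ and in $\Z$ on $N_2$. Each piece can be quantized on its
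own \cite{La}. The phase space sees only the spacing of these two spectra, which
is the same. But the handle requires the spectra to be equal, and by
Lemma~\ref{l-rigid} no deformation of the Poisson structure can translate one of
them onto the other.
\end{Rem}

\end{document}
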